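\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Real zeros of elliptic polynomials]{Short proofs of the variance and cumulant asymptotics for real zeros of elliptic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_n(a,b)$ count the zeros of the Gaussian elliptic polynomial of degree $n$ in a real interval $(a,b)$. N.~D.~V.~Nguyen computed its variance, expanded the variance in powers of $1/n$, and showed that every cumulant equals a constant multiple of the mean up to a bounded error. We give short proofs of these three results. For the cumulants we replace zeros by sign changes on a grid, so that the analysis of $k$-point correlation functions disappears and only the formula for the expected number of zeros is needed. The variance expansion comes from Taylor's formula in the variable $1/n$. We also show that this expansion diverges, which forces a correction to two of its published finite forms.
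\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Let $\omega_0,\omega_1,\dots$ be independent standard Gaussian variables. The elliptic, or Kostlan, polynomial of degree $n$ is
\[
P_n(x)=\sum_{j=0}^n\omega_j\sqrt{\binom nj}\,x^j .
\]
We write $N_n(a,b)$ for the number of its zeros in $(a,b)$. The endpoints $-\infty\le a<b\le\infty$ are allowed to move with $n$. The mean is known exactly (see Edelman and Kostlan \cite{EK}):
\[
E_n:=\E[N_n(a,b)]=\frac{\sqrt n}{\pi}(\arctan b-\arctan a).
\]

Bleher and Di \cite{BD} found the leading term of the variance on a fixed interval, and Dalmao \cite{D} proved a central limit theorem for $N_n(\R)$. Schehr and Majumdar \cite{SM} predicted that all cumulants grow like the mean. Ancona and Letendre \cite{AL} obtained asymptotics for the central moments. Gass \cite{G}, and then Ancona, Gass, Letendre, and Stecconi \cite{AGLS}, found the leading term of every cumulant for very general Gaussian processes. On a fixed interval, a statement of that kind leaves an error $o(\sqrt n)$. Nguyen \cite{N} obtained the error $O(1)$ on arbitrary intervals, together with an exact formula and a complete expansion for the variance. We know of no other proof of these sharper results.

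The papers \cite{AL,G,AGLS,N} all work with the $k$-point Kac--Rice densities. The Gaussian vectors that define these densities degenerate when points collide, so the densities have to be controlled near every diagonal and then shown to factorize over distant clusters. In \cite{AL,G} this is done with divided differences. In \cite{N} it rests on the theory of nondegenerate Gaussian analytic functions of Nazarov and Sodin \cite{NS} and Do and Vu \cite{DV}. The purpose of this paper is to prove the results of \cite{N} on elliptic polynomials without this apparatus.

\subsection{Variance and cumulants of the number of real zeros}
Put $h(x)=\sqrt{1-x^2}+x\arcsin x$. For $x>0$ and $r=(1+x^2)^{-n/2}$, let
\[
\Delta_n(x)=r\,\frac{(1+x^2)(1-r^2)-nx^2}{1-r^2-nx^2r^2},\qquad
\Gamma_n(x)=\frac{1-r^2-nx^2r^2}{(1-r^2)^{3/2}},\qquad
F_n=h(\Delta_n)\Gamma_n-1 .
\]
(Since $\Gamma_1=0$, we take $F_1=-1$.) For $0\le c\le\infty$, set
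\[
K_n(c)=\frac2\pi\int_0^c\frac{F_n(s/\sqrt n)}{1+s^2/n}\,ds,\qquad
L_n(c)=\frac2{\pi^2}\int_0^c\frac{F_n(s/\sqrt n)}{1+s^2/n}\sqrt n\arctan\frac s{\sqrt n}\,ds,
\]
and $K_n=K_n(\infty)$. The interval enters through the parameter
\[
\alpha_n=\sqrt n\tan(\arctan b-\arctan a)=\sqrt n\,\frac{b-a}{1+ab}\in(-\infty,\infty],
\]
which vanishes only for $(a,b)=\R$.

\begin{theorem}[Exact variance, \cite{N}]\label{T1}
If $\alpha_n>0$, then
\[
\Var[N_n(a,b)]=(1+K_n(\alpha_n))E_n-L_n(\alpha_n).
\]
If $\alpha_n\le0$, then
\[
\Var[N_n(a,b)]=(1+K_n)E_n+\bigl(K_n-K_n(|\alpha_n|)\bigr)(E_n-\sqrt n)-L_n(|\alpha_n|).
\]
In particular, $\Var[N_n(\R)]=(1+K_n)\sqrt n$.
\end{theorem}

The next theorem involves constants $\kappa_{c,k}$ and $\ell_{c,k}$ that depend only on $c\in[0,\infty]$ and $k\ge0$. They are defined in \eqref{coef}, and we abbreviate $\kappa_k=\kappa_{\infty,k}$ and $\ell_k=\ell_{\infty,k}$. The first ones are
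\[
\kappa_{c,0}=\frac2\pi\int_0^cf_0(s)\,ds,\qquad \ell_{c,0}=\frac2{\pi^2}\int_0^csf_0(s)\,ds,\qquad f_0(s)=\lim_{n\to\infty}F_n(s/\sqrt n).
\]
The sign $\sim$ means that, for each fixed $d$, stopping all series at $k=d$ leaves an error $O(n^{-d-1}E_n)$.

\begin{theorem}[Expansions of the variance, \cite{N}]\label{T2}
Let $n\to\infty$.
\begin{enumerate}
\item Suppose that $|\alpha_n|\to\infty$. If $\alpha_n^2/\log n\to\infty$, then
\begin{equation}\label{full}
\Var[N_n(a,b)]\sim\Bigl(1+\sum_{k\ge0}\frac{\kappa_k}{n^k}\Bigr)E_n-\sum_{k\ge0}\frac{\ell_k}{n^k}.
\end{equation}
If $\alpha_n^2=O(\log n)$, put $d_n=\lfloor(\alpha_n^2+3\log|\alpha_n|)/\log n\rfloor$, and let $d_n'=d_n$ for $\alpha_n>0$ and $d_n'=d_n+1$ for $\alpha_n<0$. Then
\begin{equation}\label{finite}
\Var[N_n(a,b)]=\Bigl(1+\sum_{k=0}^{d_n'}\frac{\kappa_k}{n^k}\Bigr)E_n-\sum_{k=0}^{d_n}\frac{\ell_k}{n^k}+O(\alpha_n^4e^{-\alpha_n^2}).
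\end{equation}
\item Fix $0<c<\infty$. If $\alpha_n=c$, then
\[
\Var[N_n(a,b)]\sim\Bigl(1+\sum_{k\ge0}\frac{\kappa_{c,k}}{n^k}\Bigr)E_n-\sum_{k\ge0}\frac{\ell_{c,k}}{n^k}.
\]
If $\alpha_n=-c$, then
\[
\Var[N_n(a,b)]\sim\Bigl(1+\sum_{k\ge0}\frac{\kappa_k}{n^k}\Bigr)E_n-\frac{\sqrt n}\pi\arctan\Bigl(\frac c{\sqrt n}\Bigr)\sum_{k\ge0}\frac{\kappa_k-\kappa_{c,k}}{n^k}-\sum_{k\ge0}\frac{\ell_{c,k}}{n^k}.
\]
\item Suppose that $\alpha_n\to0$. If $\alpha_n>0$, then
\begin{equation}\label{small}
\Var[N_n(a,b)]=\frac{\alpha_n}\pi-\frac{\alpha_n^2}{\pi^2}+\frac{\alpha_n^3}{12\pi}-\frac{5\alpha_n^3}{12\pi n}+\frac{2\alpha_n^4}{3\pi^2n}+O(\alpha_n^5).
\end{equation}
If $\alpha_n<0$, then
\begin{equation}\label{cosmall}
\begin{split}
\Var[N_n(a,b)]={}&(1+K_n)\sqrt n+\frac2\pi\Bigl(\alpha_n-\frac{\alpha_n^3}{3n}\Bigr)K_n\\
&+\frac{\alpha_n}\pi-\frac{\alpha_n^2}{\pi^2}-\frac{\alpha_n^3}{12\pi}-\frac{\alpha_n^3}{4\pi n}+\frac{2\alpha_n^4}{3\pi^2n}+O(|\alpha_n|^5).
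\end{split}
\end{equation}
In this case put $u_n=\lfloor\frac12-5\log|\alpha_n|/\log n\rfloor$ and $v_n=\lfloor-4\log|\alpha_n|/\log n\rfloor$. When $v_n$ is bounded, the two occurrences of $K_n$ may be replaced by $\sum_{k\le u_n}\kappa_kn^{-k}$ and $\sum_{k\le v_n}\kappa_kn^{-k}$, respectively. When $v_n\to\infty$, and also when $\alpha_n=0$,
\begin{equation}\label{line}
\Var[N_n(a,b)]\sim\Bigl(1+\sum_{k\ge0}\frac{\kappa_k}{n^k}\Bigr)\sqrt n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rdiff}
The statement differs from \cite[Theorem 1.2]{N} in three details, all concerning sums whose length depends on $n$. In \cite{N},
\begin{enumerate}
\item[(a)] formula \eqref{finite} has $d_n'=d_n$ for both signs of $\alpha_n$;
\item[(b)] it is stated without the condition $\alpha_n^2=O(\log n)$, although the lemma used to prove it assumes that condition;
\item[(c)] the partial sums are substituted in \eqref{cosmall} even if $v_n$ is unbounded.
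\end{enumerate}
Each of these three versions is false, as we show in Appendix \ref{App}.
\end{remark}

We denote the $k$th cumulant of a random variable $X$ by $s_k[X]$.

\begin{theorem}[Cumulants, \cite{N}]\label{T3}
For every $k\ge1$ there are constants $\beta_k$ and $C_k$ such that, for all $n\ge1$ and all intervals $(a,b)$,
\[
\bigl|s_k[N_n(a,b)]-\beta_k\,\E[N_n(a,b)]\bigr|\le C_k .
\]
\end{theorem}

In \cite{N}, the central limit theorem, the asymptotics of the central moments, and the strong law of large numbers for $N_n(a,b)$ are short consequences of Theorem \ref{T3}. We do not repeat those deductions, and we do not treat the results of \cite{N} on general Gaussian analytic functions.

The proof of Theorem \ref{T3} rests on one observation. Rescale $P_n$ to a stationary process $X_n$. If a Gaussian process $Y$ is within $\eta$ of $X_n$ in $L^2$ at each point of a unit interval, then, outside an event of probability $3\eta^{2/3}$, the number of zeros of $X_n$ there can be read from the signs of $Y$ on a grid. Taking for $Y$ a part of the sum that defines $X_n$ shows that distant zero counts are nearly independent. Taking for $Y$ the Weyl series shows that local cumulants converge as $n\to\infty$. In the second case $\eta$ is nearly $1/n$. Since $2/3>1/2$, the errors remain bounded after summation over $O(\sqrt n)$ unit intervals.

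\begin{remark}
The separate ingredients have a long history. The stationary form of $P_n$ is standard \cite{EK,BD,D}, and the comparison with the Weyl series is made in \cite{N} for correlation functions. Counting zeros by sign changes goes back at least to Erd\H os and Offord \cite{EO}. Central limit theorems for zeros were obtained from finitely dependent approximations by Malevich \cite{Mal} and Cuzick \cite{C}, and from disjoint blocks of coefficients by Maslova \cite{Mas} and O.~Nguyen and Vu \cite{NV}. The closest recent works in this direction are those of Wang, Lu, and Liu \cite{WLL} and Aguirre and H.~Nguyen \cite{AN} on normal approximation for Weyl polynomials. Muirhead and Wigman \cite{MW} use the localization of the Kostlan basis, and Beliaev, McAuley, and Muirhead \cite{BMM} prove a stability estimate for $C^1$-small perturbations. Lemma \ref{Lmom} is the argument of Nualart and Wschebor \cite{NW}, and bounding a cumulant by splitting at a large gap is standard \cite{NS,DV}. Our contribution is to combine these ideas, through the pointwise estimate of Lemma \ref{Lsign}, into a proof of the sharp cumulant bound.
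\end{remark}

\subsection{Organization and notation}
Section \ref{Sstat} introduces the stationary process. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{SP1} and \ref{SP2}. Section \ref{Scum} proves Theorem \ref{T3} and depends only on Section \ref{Sstat}. The appendix justifies Remark \ref{Rdiff} and is not used elsewhere.

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$. In the lemmas, $C$ may depend on the order of the moment, cumulant, or derivative in question, but not on $n$ or on the intervals. The norm of $L^2(\Prob)$ is $\|\cdot\|$.

\section{The variance}

\subsection{The stationary process and the Kac--Rice formula}\label{Sstat}
For $n\in\mathbb N\cup\{\infty\}$, let $X_n(t)=\sum_j\omega_j\varphi_{n,j}(t)$, where
\[
\varphi_{n,j}(t)=\sqrt{\binom nj}\cos^{n-j}\frac t{\sqrt n}\,\sin^j\frac t{\sqrt n},\qquad
\varphi_{\infty,j}(t)=e^{-t^2/2}\frac{t^j}{\sqrt{j!}},
\]
and $\varphi_{n,j}=0$ for $j>n$. Thus $X_n(t)=\cos^n(t/\sqrt n)P_n(\tan(t/\sqrt n))$, and $X_\infty$ is the normalized Weyl series. These processes have analytic paths. Summing the binomial or exponential series shows that they are stationary, with covariances
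\[
r_n(t)=\cos^n(t/\sqrt n),\qquad r_\infty(t)=e^{-t^2/2}.
\]
We have $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, and the Taylor coefficients of $\cos x$ are bounded in absolute value by those of $e^{x^2/2}$. Hence
\begin{equation}\label{basic}
r_n(t)\le e^{-t^2/2}\quad(|t|\le\pi\sqrt n/2),\qquad
\|X_n^{(q)}(t)\|^2=|r_n^{(2q)}(0)|\le(2q-1)!!.
\end{equation}
Let $Z_n(I)$ be the number of zeros of $X_n$ in $I$. For finite $n$ we have $X_n(t+\pi\sqrt n)=(-1)^nX_n(t)$, and by stationarity
\begin{equation}\label{law}
N_n(a,b)\text{ has the law of }Z_n([0,T)),\qquad T:=\pi E_n\le\pi\sqrt n .
\end{equation}

We use the Kac--Rice formula \cite[Theorem 3.2]{AW} for $m=1,2$ only. Let $X$ be a Gaussian process with $C^1$ paths on an interval $I$, and suppose that $(X(t_1),\dots,X(t_m))$ has a density $p_{t_1,\dots,t_m}$ whenever the $t_i$ are distinct. The formula states that the $m$th factorial moment of the number of zeros in $I$ is
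\begin{equation}\label{KR}
\int_{I^m}\E\bigl[|X'(t_1)\cdots X'(t_m)|\bigm|X(t_1)=\dots=X(t_m)=0\bigr]\,p_{t_1,\dots,t_m}(0)\,dt_1\cdots dt_m .
\end{equation}
Since $X_n(t)$ and $X_n'(t)$ are independent standard Gaussian variables, the case $m=1$ gives
\begin{equation}\label{mean}
\E[Z_n(I)]=|I|/\pi .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{SP1}
Let $0<t<\pi\sqrt n/2$ and $x=\tan(t/\sqrt n)$. Then $r=r_n(t)$ and its derivatives in $t$ are
\[
r=(1+x^2)^{-n/2},\qquad r'=-\sqrt n\,xr,\qquad r''=(nx^2-1-x^2)r .
\]
Given $X_n(0)=X_n(t)=0$, the variables $X_n'(0)$ and $X_n'(t)$ are centered, with common variance and covariance
\[
\sigma^2=1-\frac{r'^2}{1-r^2}=\sqrt{1-r^2}\,\Gamma_n(x),\qquad
-r''-\frac{rr'^2}{1-r^2}=\sigma^2\Delta_n(x).
\]
Standard Gaussian variables $U,V$ that are jointly Gaussian with correlation $\rho$ satisfy $\E|UV|=\frac2\pi h(\rho)$ \cite[Corollary 3.1]{LW}. Also $p_{0,t}(0)=1/(2\pi\sqrt{1-r^2})$. So for $m=2$ the integrand of \eqref{KR} is $(1+G(t_2-t_1))/\pi^2$, where $G$ is even, has period $\Pi=\pi\sqrt n$, and equals $F_n(\tan(t/\sqrt n))$ on $(0,\Pi/2)$. By \eqref{law},
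\[
\Var[N_n(a,b)]=E_n+V(T),\qquad V(T):=\frac2{\pi^2}\int_0^T(T-t)G(t)\,dt .
\]
Put $\tau=\sqrt n\arctan(|\alpha_n|/\sqrt n)$. The substitution $s=\sqrt n\tan(t/\sqrt n)$ gives
\[
V(\tau)=\frac\tau\pi K_n(|\alpha_n|)-L_n(|\alpha_n|),\qquad \int_0^\Pi G(t)\,dt=\pi K_n .
\]
If $\alpha_n>0$, then $T=\tau$, and the first formula follows. If $\alpha_n\le0$, then $T=\Pi-\tau$. Write $\int_0^T=\int_0^\Pi-\int_T^\Pi$ and use $G(\Pi-t)=G(t)$ in both integrals. This yields $V(T)=\frac2{\pi^2}(T-\frac\Pi2)\pi K_n+V(\tau)$, that is,
\begin{equation}\label{fold}
\Var[N_n(a,b)]=E_n+(2E_n-\sqrt n)K_n+V(\tau),\qquad E_n=\sqrt n-\tau/\pi .
\end{equation}
This is the second formula. \qed

\subsection{Proof of Theorem \ref{T2}}\label{SP2}
We treat $\eps=1/n$ as a continuous variable. For $s>0$ and $0\le\eps\le1/3$, put
\[
y=s^2,\qquad w=\int_0^y\frac{dx}{1+\eps x},\qquad r=e^{-w/2},\qquad z=yr,
\]
\begin{equation}\label{rz}
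\Delta=\frac{(r+\eps z)(1-r^2)-z}{1-r^2-rz},\qquad
\Gamma=\frac{1-r^2-rz}{(1-r^2)^{3/2}},\qquad F(s,\eps)=h(\Delta)\Gamma-1 .
\end{equation}
Then $F(s,1/n)=F_n(s/\sqrt n)$ and $F(s,0)=f_0(s)$. Note that $w$ decreases as $\eps$ increases.

\begin{lemma}\label{Lsmooth}
For some $\eps_0>0$, the function $F$ extends real analytically to a neighborhood of $[0,\infty)\times[0,\eps_0]$. Uniformly for $0\le\eps\le\eps_0$,
\begin{align}
F(s,\eps)&=-1+\tfrac\pi4(1-\eps)s+O(s^3)&&(s\to0),\label{F0}\\
\partial_\eps^kF(s,\eps)&\ll(1+s)^{4k+4}e^{-w}&&(s\ge0,\ k\ge0).\label{Fk}
\end{align}
\end{lemma}

\begin{proof}
\emph{Small $s$.} The function
\[
u=e^w=(1+\eps y)^{1/\eps}=1+y+\frac{1-\eps}2y^2+\frac{(1-\eps)(1-2\eps)}6y^3+\cdots
\]
is analytic in $(y,\eps)$. After cancelling powers of $y$, so are
\[
\Delta=\frac1{\sqrt u}\Bigl(1-(1-\eps)\frac{y(u-1)}{u-1-y}\Bigr)=-1+\frac{1-2\eps}6y+O(y^2)
\]
and
\[
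\frac\Gamma s=\frac{\sqrt u\,(u-1-y)}{\sqrt y\,(u-1)^{3/2}}=\frac{1-\eps}2+O(y).
\]
Thus $1-\Delta^2$ is $s^2$ times a positive analytic function. It follows that $\psi=\arcsin\sqrt{1-\Delta^2}$ extends analytically in $(s,\eps)$ across $s=0$, with $\psi=O(s)$. Since $\Delta=-\cos\psi$,
\[
h(\Delta)=\sin\psi+(\tfrac\pi2-\psi)\cos\psi=\tfrac\pi2+O(s^2).
\]
This proves analyticity for small $s$, as well as \eqref{F0}.

\emph{Large $s$.} Since $r\le(1+y/3)^{-3/2}$, both $r$ and $z$ tend to $0$ uniformly in $\eps$. By \eqref{rz}, $F$ is an analytic function of $(r,z,\eps)$ near $r=z=0$, and it vanishes there to second order in $(r,z)$. So $F=r^2A_1+rzA_2+z^2A_3$ with $A_i$ analytic in $(r,z,\eps)$. From $|\partial_\eps^jw|\le j!\,y^{j+1}$ we get $\partial_\eps^jr\ll y^{2j}r$ and $\partial_\eps^jz\ll y^{2j}z$. The chain and product rules give $\partial_\eps^kF\ll y^{2k}z^2$, which is \eqref{Fk}.

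\emph{The remaining compact range of $s$.} At $\eps=0$ we have $1-r^2=2r\sinh(y/2)>z>rz$, so
\[
1-\Delta^2=\frac{(1-r^2)\bigl((1-r^2)^2-z^2\bigr)}{(1-r^2-rz)^2}>0 .
\]
By compactness, the denominators in \eqref{rz} stay positive and $|\Delta|<1$ for all small $\eps$. Hence $F$ is analytic in this range too. For bounded $s$, \eqref{Fk} follows from analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The integrands of $K_n(c)$ and $L_n(c)$ are the values at $\eps=1/n$ of
\[
f(s,\eps)=\frac{F(s,\eps)}{1+\eps s^2},\qquad g(s,\eps)=f(s,\eps)\int_0^s\frac{dx}{1+\eps x^2}.
\]
By the product rule, $f$ satisfies \eqref{Fk}, and $g$ satisfies it with the exponent $4k+5$. Define
\begin{equation}\label{coef}
\kappa_{c,k}=\frac2{\pi\,k!}\int_0^c\partial_\eps^kf(s,0)\,ds,\qquad
\ell_{c,k}=\frac2{\pi^2k!}\int_0^c\partial_\eps^kg(s,0)\,ds .
\end{equation}
At $\eps=1/n$, the Taylor polynomials of degree $d$ in $\eps$ approximate $f$ and $g$ with error
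\[
O\bigl(n^{-d-1}(1+s)^{4d+9}(1+s^2/n)^{-n}\bigr).
\]
The function $(1+s)^{4d+9}(1+s^2/n)^{-n}$ decreases with $n$ and is integrable for $n=2d+6$. So for large $n$, uniformly in $0\le c\le\infty$,
\begin{equation}\label{unif}
K_n(c)=\sum_{k=0}^d\frac{\kappa_{c,k}}{n^k}+O(n^{-d-1}),\qquad
L_n(c)=\sum_{k=0}^d\frac{\ell_{c,k}}{n^k}+O(n^{-d-1}).
\end{equation}
Since $w=s^2$ at $\eps=0$, we also have, for $c\ge1$,
\begin{equation}\label{tail}
\kappa_k-\kappa_{c,k}\ll c^{4k+3}e^{-c^2},\qquad \ell_k-\ell_{c,k}\ll c^{4k+4}e^{-c^2}.
\end{equation}

Now take $c=|\alpha_n|$ and insert \eqref{unif} into Theorem \ref{T1}. This gives part (2). It also gives \eqref{full}, because in that case the differences \eqref{tail} are smaller than every power of $1/n$.

If $c\to\infty$ and $c^2=O(\log n)$, then $d_n$ is bounded, $n^{-d_n-1}\le e^{-c^2}$, and $c^4\ll n$. By \eqref{unif} and \eqref{tail}, both $K_n(c)$ and $K_n$ equal $\sum_{k\le d_n}\kappa_kn^{-k}+O(c^3e^{-c^2})$, while $L_n(c)=\sum_{k\le d_n}\ell_kn^{-k}+O(c^4e^{-c^2})$. For $\alpha_n>0$ we have $E_n\le c$, and \eqref{finite} follows. For $\alpha_n<0$ we have $|E_n-\sqrt n|\le c$, so the middle term in Theorem \ref{T1} is $O(c^4e^{-c^2})$. In the first term $E_n\le\sqrt n$, so expanding $K_n$ to order $d_n+1$ leaves an error $O(n^{-d_n-3/2})$. This proves \eqref{finite}.

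Finally, let $c\to0$. By \eqref{F0}, $G(t)=-1+\frac\pi4(1-\frac1n)t+O(t^3)$ for small $t>0$. Hence
\[
V(\tau)=-\frac{\tau^2}{\pi^2}+\Bigl(1-\frac1n\Bigr)\frac{\tau^3}{12\pi}+O(\tau^5),\qquad \tau=c-\frac{c^3}{3n}+O(c^5).
\]
For $\alpha_n>0$ the variance is $\tau/\pi+V(\tau)$, which gives \eqref{small}. For $\alpha_n<0$, \eqref{fold} gives \eqref{cosmall}. If $v_n$ is bounded, so is $u_n$, and the stated replacement follows from \eqref{unif} because $n^{-u_n-1/2}\le c^5$ and $n^{-v_n-1}\le c^4$. If $v_n\to\infty$ or $\alpha_n=0$, then $\tau$ is smaller than every power of $1/n$, and \eqref{fold} and \eqref{unif} give \eqref{line}.
\end{proof}

\section{The cumulants}\label{Scum}
Theorem \ref{T3} is trivial for $k=1$, so we fix $k\ge2$. A \emph{cell} is an interval of length at most $1$. Unless stated otherwise, $n=\infty$ is allowed.

\subsection{Joint cumulants}
The joint cumulant of $U_1,\dots,U_k$ is
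\[
\cum(U_1,\dots,U_k)=\sum_\gamma(-1)^{|\gamma|-1}(|\gamma|-1)!\prod_{B\in\gamma}\E\prod_{i\in B}U_i,
\]
where $\gamma$ runs over the partitions of $\{1,\dots,k\}$. It is multilinear, and $\cum(U,\dots,U)=s_k[U]$. It vanishes if the variables split into two nonempty independent groups.

\begin{lemma}\label{Lmom}
Each moment of $Z_n(I)$ is bounded uniformly in $n$ and in the cell $I$.
\end{lemma}

\begin{proof}
By stationarity we may take $I=[0,1]$. For $q\ge1$, let $M=\max_I|X_n^{(q)}|$. Then $M\le|X_n^{(q)}(0)|+\int_0^1|X_n^{(q+1)}|$, so \eqref{basic} gives $\E M\le2\sqrt{(2q+1)!!}\le2\sqrt{3^qq!}$. If $X_n$ has $q$ zeros in $I$, the remainder formula for Lagrange interpolation gives $|X_n(0)|\le M/q!$. With $\delta=(3^q/q!)^{1/4}$, Markov's inequality yields
\[
\Prob(Z_n(I)\ge q)\le\Prob(|X_n(0)|\le\delta)+\Prob(M>\delta q!)\le3\delta .
\]
This decays faster than every power of $q$.
\end{proof}

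\begin{lemma}\label{LTV}
Let $\mu$ and $\nu$ be laws on $\R^k$ whose one-dimensional marginals are laws of zero counts $Z_n(I)$ of cells. If their total variation distance is at most $p$, then their joint cumulants differ by $O(p^{9/10})$.
\end{lemma}

\begin{proof}
Let $x_B=\prod_{i\in B}x_i$. By H\"older's inequality and Lemma \ref{Lmom},
\[
\Bigl|\int x_B\,d(\mu-\nu)\Bigr|\le(2p)^{9/10}\Bigl(\int x_B^{10}\,d(\mu+\nu)\Bigr)^{1/10}\ll p^{9/10}.
\]
The joint cumulant is a fixed polynomial in the integrals of the $x_B$, and these are bounded.
\end{proof}

\subsection{Zeros and sign changes}
Let $\mathcal H$ be the closed linear span of the $\omega_j$ in $L^2(\Prob)$. Given a cell $I$ and $0<\eta<1$, divide its closure $\bar I$ into $m=\lceil\eta^{-1/3}\rceil$ equal parts. For a function $Y$, let $S_\eta(Y,I)$ be the number of parts at whose two ends $Y$ has opposite signs.

\begin{lemma}\label{Lsign}
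If $Y(t)\in\mathcal H$ and $\|Y(t)-X_n(t)\|\le\eta$ for all $t\in\bar I$, then
\[
\Prob\bigl(Z_n(I)\ne S_\eta(Y,I)\bigr)\le3\eta^{2/3}.
\]
\end{lemma}

\begin{proof}
Two nonzero elements of $\mathcal H$ that form an angle $\theta$ have opposite signs with probability $\theta/\pi$, by the rotation invariance of the Gaussian law in the plane.

Let $\delta=|I|/m$. The angle between the unit vectors $X_n(t)$ and $X_n(t+\delta)$ is at least their distance, which by \eqref{basic} is
\[
\sqrt{2-2r_n(\delta)}\ge\sqrt{\delta^2-\delta^4/4}\ge\delta-\delta^3 .
\]
So $\E[S_\eta(X_n,I)]\ge|I|/\pi-m^{-2}$. The difference $Z_n(I)-S_\eta(X_n,I)$ is a nonnegative integer, and by \eqref{mean} its mean is at most $m^{-2}$. It is therefore nonzero with probability at most $m^{-2}\le\eta^{2/3}$.

The angle between $X_n(t)$ and $Y(t)$ is at most $\arcsin\eta\le\pi\eta/2$. Hence the probability that their signs differ at some grid point is at most $(m+1)\eta/2\le2\eta^{2/3}$.
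\end{proof}

We apply this lemma twice. Let $|t|_n$ be the distance from $t$ to $\pi\sqrt n\,\mathbb Z$, with $|t|_\infty=|t|$, and let $\dist_n(I,J)=\inf\{|t-t'|_n:t\in I,\ t'\in J\}$.

\begin{lemma}\label{Ldecay}
For cells $I_1,\dots,I_k$ and $D=\max_i\dist_n(I_1,I_i)$,
\[
\cum\bigl(Z_n(I_1),\dots,Z_n(I_k)\bigr)\ll e^{-2D}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lmom} and stationarity, we may assume that $D>2k$ and $0\in I_1$. The $k$ sets $\{|t|_n:t\in\bar I_i\}$ are intervals of length at most $1$. One contains $0$, and one lies in $[D,\infty)$. They therefore leave a gap of length at least $(D-k)/k>D/(2k)$ in $[0,D]$. Choose $x_1<x_2$ inside this gap with $x_2-x_1=D/(2k)$. Then $0<x_1<x_2<\pi\sqrt n/2$. Each cell is either \emph{inner}, with $|t|_n\le x_1$ on its closure, or \emph{outer}, with $|t|_n\ge x_2$, and both kinds occur.

Write $\varphi_j=\varphi_{n,j}$ for $j\le n$. The numbers $\varphi_j(x_1)$ and $\varphi_j(x_2)$ are positive, and $\varphi_j(x_2)/\varphi_j(x_1)$ increases with $j$. So $A=\{j:\varphi_j(x_2)\le\varphi_j(x_1)\}$ is an initial segment. The weights $\varphi_j(t)^2$ form the binomial law with parameters $n$ and $\sin^2(t/\sqrt n)$, or the Poisson law with mean $t^2$ if $n=\infty$. These laws increase stochastically with $|t|_n$. Consequently,
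\begin{align*}
\sum_{j\notin A}\varphi_j(t)^2&\le\sum_{j\notin A}\varphi_j(x_1)^2\le\sum_j\varphi_j(x_1)\varphi_j(x_2)\qquad\text{if }|t|_n\le x_1,\\
\sum_{j\in A}\varphi_j(t)^2&\le\sum_{j\in A}\varphi_j(x_2)^2\le\sum_j\varphi_j(x_1)\varphi_j(x_2)\qquad\text{if }|t|_n\ge x_2 .
\end{align*}
The last sum is $r_n(x_2-x_1)$. By \eqref{basic} it is at most $\eta^2$, where $\eta=e^{-D^2/(16k^2)}$.

Apply Lemma \ref{Lsign} with $Y=\sum_{j\in A}\omega_j\varphi_j$ on the inner cells and with $Y=\sum_{j\notin A}\omega_j\varphi_j$ on the outer cells. Let $U$ and $V$ be the vectors of inner and outer zero counts, and let $U'$ and $V'$ be the corresponding vectors of sign changes. Then
\[
\Prob(U\ne U')+\Prob(V\ne V')\le3k\eta^{2/3}.
\]
The vectors $U'$ and $V'$ are independent, because they use different $\omega_j$. So the law of $(U,V)$ and the product of the laws of $U$ and $V$ are both within $3k\eta^{2/3}$ of the law of $(U',V')$ in total variation. The product law has joint cumulant zero. By Lemma \ref{LTV}, the cumulant in the statement is $O(\eta^{3/5})=O(e^{-2D})$.
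\end{proof}

\begin{lemma}\label{LWeyl}
For finite $n$ and cells $I_1,\dots,I_k\subset[-2\log n,2\log n]$,
\[
\cum\bigl(Z_n(I_1),\dots,Z_n(I_k)\bigr)-\cum\bigl(Z_\infty(I_1),\dots,Z_\infty(I_k)\bigr)\ll n^{-27/50}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lmom} we may assume that $n$ is large. Let $|t|\le2\log n$ and $x=t/\sqrt n$. For $j\le\log^3n$,
\[
\varphi_{n,j}(t)=\varphi_{\infty,j}(t)\cdot e^{t^2/2}\cos^nx\cdot\Bigl(\frac{\tan x}x\Bigr)^j\cdot\prod_{i<j}\Bigl(1-\frac in\Bigr)^{1/2}.
\]
The last three factors have logarithms $O(t^4/n)$, $O(jt^2/n)$, and $O(j^2/n)$, so their product is $1+O(n^{-1}\log^6n)$. For $j>\log^3n$, both $\varphi_{n,j}(t)^2$ and $\varphi_{\infty,j}(t)^2$ are at most $t^{2j}/j!\le(et^2/j)^j\le e^{-j}$. Since $\sum_j\varphi_{\infty,j}(t)^2=1$, we obtain $\|X_n(t)-X_\infty(t)\|\ll n^{-1}\log^6n$. This is at most $\eta=n^{-9/10}$ for large $n$.

By Lemma \ref{Lsign}, outside an event of probability $6k\eta^{2/3}=6kn^{-3/5}$, both $Z_n(I_i)$ and $Z_\infty(I_i)$ equal $S_\eta(X_\infty,I_i)$ for every $i$. Now apply Lemma \ref{LTV}.
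\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $J=[p,q)$ be a bounded interval that contains $0$, with $p\in\mathbb Z$ and $|J|\le\pi\sqrt n$. Put
\[
c_n(J)=\cum\bigl(Z_n(J\cap[0,1)),Z_n(J),\dots,Z_n(J)\bigr),
\]
and let $J_R=[-R,R+1)$ for integers $R\ge0$.

Cut $J$ into cells at the integers and expand $c_n(J)$ by multilinearity. No two points of $J$ are congruent modulo $\pi\sqrt n$. Hence $O(m+1)$ cells lie within $\dist_n$-distance $m+1$ of $J\cap[0,1)$. For the same reason, if $J\supset J_R$, every cell outside $J_R$ is at distance at least $R$ from $[0,1)$. By Lemma \ref{Ldecay}, the terms with $m\le D<m+1$ contribute $O((m+1)^{k-1}e^{-2m})=O(e^{-m})$. Summing over $m$ gives
\begin{equation}\label{local}
c_n(J)\ll1,\qquad\text{and}\qquad c_n(J)=c_n(J_R)+O(e^{-R})\quad\text{if }J\supset J_R .
\end{equation}
For $n=\infty$, this shows that $c_\infty(J_R)$ converges to a limit $\theta_k$, with error $O(e^{-R})$. For finite $n\ge3$ and $R\le\log n$, Lemma \ref{LWeyl} gives
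\[
c_n(J_R)-c_\infty(J_R)\ll(2R+1)^{k-1}n^{-27/50}\ll n^{-1/2}.
\]
Let $T$ be as in \eqref{law}. For an integer $0\le i\le T-1$, take $R=\lfloor\min(i,\,T-1-i,\,\log n)\rfloor$. The preceding estimates yield
\[
c_n([-i,T-i))=\theta_k+O\bigl(e^{-i}+e^{-(T-i)}+n^{-1/2}\bigr).
\]
By the first bound in \eqref{local}, this also holds if $T-1<i<T$. Multilinearity, stationarity, and the inequality $T\le\pi\sqrt n$ now give
\[
s_k[N_n(a,b)]=\sum_{0\le i<T}c_n([-i,T-i))=\theta_kT+O(1).
\]
Since $T=\pi E_n$, the theorem holds with $\beta_k=\pi\theta_k$. The cases $n\le2$ are covered by enlarging $C_k$, because $N_n(a,b)\le n$. \qed

\appendix
\section{Divergence of the variance expansion}\label{App}

\begin{lemma}\label{Ldiv}
The series $\sum_k\kappa_kx^k$ has radius of convergence zero.
\end{lemma}

\begin{proof}
Call a formal power series \emph{tame} if its $k$th coefficient is $O(k!\,9^{-k})$, with a constant independent of $k$. All constants in this proof are independent of $k$ and $j$. Since $j!\le k!/(k-j)!$,
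\begin{equation}\label{conv}
\sum_{j\le k}C^{k-j}j!\,9^{-j}\le e^{9C}k!\,9^{-k}.
\end{equation}
So convergent series are tame, and so is the product of a tame series and a convergent one.

The function $B(x)=(x/(e^x-1))^{1/2}=\sum_j\lambda_jx^j$ has radius of convergence $2\pi$, and each of its derivatives is bounded on $[0,\infty)$. In the notation of Section \ref{SP2}, take $w$ and $\eps$ as the independent variables. Then $y=(e^{\eps w}-1)/\eps$, $s=\sqrt w/B(\eps w)$, and
\[
K_n=\mathcal I[F]\big|_{\eps=1/n},\qquad\text{where }\ \mathcal I[F]=\frac1\pi\int_0^\infty F\,B(\eps w)\,\frac{dw}{\sqrt w}.
\]
By \eqref{rz}, $F$ is invariant under $(r,z)\mapsto(-r,-z)$. Thus $F=Q+H$, where
\[
Q=\tfrac12\bigl(r-(1-\eps)z\bigr)^2+\tfrac12r^2-rz
\]
and $H\ll(|r|+|z|)^4$ near $r=z=0$.

For some small $\eps_1>0$ and all $w>0$, the function $H$ is holomorphic in $|\eps|\le\eps_1$ and satisfies $H\ll e^{-3w/2}$ there. For large $w$ this follows from $|z|\le we^{(\eps_1-1/2)w}$, and for bounded $w$ from Lemma \ref{Lsmooth}. Taylor's formula may therefore be applied under the integral $\mathcal I[H]$. By Cauchy's estimates and $\lambda_j\ll6^{-j}$, the $k$th coefficient of the resulting expansion is
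\[
\ll\sum_{j\le k}\eps_1^{j-k}6^{-j}\int_0^\infty e^{-3w/2}w^{j-1/2}\,dw\ll\sum_{j\le k}\eps_1^{j-k}j!\,9^{-j}.
\]
By \eqref{conv}, this expansion is tame.

For $\eps=1/n$ and $s=\sqrt n\tan\theta$, we have $\mathcal I[Q]=\frac{2\sqrt n}\pi\int_0^{\pi/2}Q\,d\theta$ and
\[
Q=\cos^{2n}\theta\,\bigl(1-(2n-1)\tan^2\theta+\tfrac12(n-1)^2\tan^4\theta\bigr).
\]
By the beta integral, the factors $\tan^2\theta$ and $\tan^4\theta$ multiply $\int_0^{\pi/2}\cos^{2n}\theta\,d\theta$ by $\frac1{2n-1}$ and $\frac3{(2n-1)(2n-3)}$, respectively. Hence
\[
\mathcal I[Q]=\frac{3(1-\eps)^2}{2(2-\eps)(2-3\eps)}\,\mathcal I[e^{-w}].
\]
If $\sum\kappa_kx^k$ were tame, the expansion of $\mathcal I[e^{-w}]$ would be tame as well. Its $k$th coefficient is $\frac1\pi\lambda_k\int_0^\infty e^{-w}w^{k-1/2}\,dw$. So $B$ would have radius of convergence at least $9>2\pi$, a contradiction.
\end{proof}

We can now refute the three versions listed in Remark \ref{Rdiff}. Write $\Sigma_d=\sum_{k\le d}\kappa_kn^{-k}$. By Lemma \ref{Ldiv}, for fixed $n$ the sequence $\Sigma_d$ is not bounded by any power of $d$. On the other hand, $0\le\Var[N_n(a,b)]\le n^2$.

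(a) Choose $d\ge0$ with $\kappa_{d+1}\ne0$, and let $\alpha_n=-\sqrt{(d+3/4)\log n}$. Then $d_n=d$ for large $n$. The term $\kappa_{d+1}n^{-d-1}E_n$ in \eqref{finite} has order $n^{-d-1/2}$, while the error is $O(n^{-d-3/4}\log^2n)$. So this term cannot be dropped.

(b) Fix $n\ge2$, and consider the two values $\alpha_n>0$ for which $(\alpha_n^2+3\log\alpha_n)/\log n$ equals $d$ and $d+\frac12$. Both have $d_n=d$, and as $d\to\infty$ their values of $E_n$ differ by an amount of order $d^{-3/2}$. The two main terms in \eqref{finite} thus differ by an amount of order $d^{-3/2}|1+\Sigma_d|$, which is unbounded. So for every $n\ge2$ there is $\alpha_n>n$ for which the error in \eqref{finite} exceeds $1$.

(c) Fix $n\ge2$, and let $\alpha_n\uparrow0$ through values for which $|\Sigma_{u_n}|=\max_{d\le u_n}|\Sigma_d|$. Since $v_n\le u_n$, the main term of \eqref{cosmall} with the partial sums substituted is $(\sqrt n+o(1))\Sigma_{u_n}+O(\sqrt n)$, which is unbounded. So for every $n\ge2$ there is $\alpha_n\in(-1/n,0)$ for which the error exceeds $1$.

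\end{document}
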